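\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,enumitem,mdframed,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{satz}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Type-I singularities of the volume-preserving mean curvature flow]{Type-I singularities of the volume-preserving mean curvature flow:\\ Shrinkers of every genus and breathers}
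\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{mdframed}
\begin{abstract}
We study type-I singularities of the volume-preserving mean curvature flow at zero algebraic volume, the only case in which the non-local term can survive a blow-up. The shrinkers of this flow were recently classified in the plane. We construct connected shrinkers in every dimension and with any number of handles; in particular, every closed orientable surface occurs in $\bbR^3$. We also construct mean convex shrinkers in every dimension, in contrast to Huisken's classification for mean curvature flow. Finally, we show that shrinkers do not account for all type-I singularities. A plane curve with three components can collapse in a discretely, but not continuously, self-similar way. This excludes a monotonicity formula of Huisken's kind, and it produces type-I singularities without any homothetic blow-up in every dimension.
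\end{abstract}
\end{mdframed}

\tableofcontents

\section{Introduction}

Let $M^d$ be a closed manifold, possibly with several components, and let $X:M^d\times[0,T)\to\bbR^{d+1}$ be a smooth family of immersions with a chosen unit normal $\nu$. We write $A$ for the second fundamental form and $H=\operatorname{div}\nu$ for the mean curvature, so that a sphere of radius $r$ with outward normal has $H=d/r$. If $\bar H$ denotes the average of $H$, then the \emph{volume-preserving mean curvature flow} is
\begin{equation}\label{VP}
\inner{\dot X}{\nu}=\bar H-H. \tag{\textsc{vpmcf}}
\end{equation}
It decreases area and keeps the \emph{algebraic volume}
\[
\vol[X]=\frac1{d+1}\int_{M^d}\inner{X}{\nu}\,d\mu
\]
fixed. For $d=1$ it is the area-preserving curve-shortening flow. Convex initial data become round \cite{Gag86,Hui87}. Immersed curves may instead become singular \cite{EI05,STW17,YW26}, and they always do so if their area vanishes \cite{Miu24}.

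\subsection{Homothetic evolutions}
We are interested in the singularities that form at the parabolic rate.

\begin{defi}[type-I singularities, shrinkers and breathers]
Let $X$ be a maximal evolution by \eqref{VP} with $T<\infty$.
\begin{enumerate}
\item The singularity is of \emph{type I} if $|A|^2\le C/(T-t)$. A \emph{blow-up} at $x_*$ is a smooth local limit of the flows $L\,(X(\cdot,T+L^{-2}t)-x_*)$ along a sequence $L\to\infty$.
\item An immersion $x$ is a \emph{shrinker} if $\sqrt{1-2t}\,x$ solves \eqref{VP}.
\item $X$ is a \emph{breather} if it does not move by homothety, but for some $\vartheta\in(0,1)$
\[
X(M^d,T-\vartheta^2s)=\vartheta\,X(M^d,T-s)\quad\text{for all }s\in(0,T].
\]
\end{enumerate}
\end{defi}

By separation of variables, every non-stationary homothetic evolution comes from a shrinker after translation and scaling.

For ordinary mean curvature flow, type-I singularities are governed by two theorems of Huisken \cite{Hui90}. His monotonicity formula shows that every blow-up is homothetic. Moreover, for $d\ge2$, the round sphere is the only closed connected shrinker of that flow with $H\geq0$. The first theorem extends to \eqref{VP} when the volume is not zero.

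\begin{theo}[blow-ups at non-zero volume; \cite{LM22}]\label{LM}
If $\vol\neq0$, then the blow-ups of a type-I singularity of \eqref{VP} are homothetically shrinking solutions of ordinary mean curvature flow.
\end{theo}

At volume zero the entire hypersurface can collapse, and $\bar H$ can then be as large as $H$. Cernomazov discovered that this happens in the plane.

\begin{theo}[shrinking curves; \cite{Cer25}]\label{Cer}
Let $d=1$. Up to similarity and multiple covers, the connected non-circular shrinkers correspond bijectively to the coprime pairs $m,n\in\bbN$ with $\frac12<\frac mn<1$. They are strictly locally convex, have tangent turning index $m$ and are $n$-fold rotationally symmetric.
\end{theo}

This raises two questions. Do such shrinkers exist for $d\ge2$, and if so, how rigid are they? And do shrinkers describe all type-I singularities, as they do in Theorem \ref{LM}?

\begin{rem}[beyond curves]
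Shrinkers are exactly the $\lambda$-surfaces of \cite{MR15,CW18} that have zero volume (Lemma \ref{char}). Many closed $\lambda$-surfaces are known, see e.g.\ \cite{CW21,LW23,CLW26}. Most of them are embedded, so their volume cannot vanish. Two kinds of shrinkers are easy to find: suitable unions of concentric spheres, and shrinkers of ordinary mean curvature flow that happen to have zero volume. The former are disconnected and the latter have $\bar H=0$. We know of no earlier connected example with $d\geq 2$ and $\bar H\ne0$.
\end{rem}

\subsection{Results}
Our first result shows that there are shrinkers in every dimension, and that in $\bbR^3$ there is no topological obstruction at all.

\begin{main}[shrinkers of every genus]\label{A}
Let $d\ge2$ and $g\ge0$, and let $M^d$ be the connected sum of $\bbS^d$ with $g$ copies of $\bbS^1\times\bbS^{d-1}$. For every sufficiently large $j\in\bbN$ there is a shrinker $x_j:M^d\to\bbR^{d+1}$ with
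\[
C^{-1}j^{-1}\le\bar H\le Cj^{-1},\qquad C=C(d,g).
\]
In particular, every closed connected orientable surface admits infinitely many non-similar immersions into $\bbR^3$ as a shrinker with $\bar H\neq0$.
\end{main}

The blow-ups of these flows do not move by mean curvature. Hence the volume assumption in Theorem \ref{LM} is necessary in every dimension, even for immersed spheres. Our second result shows that no sign or pinching condition on $H$ excludes shrinkers.

\begin{main}[mean convex shrinkers]\label{B}
Let $d\ge2$. For every sufficiently large $m\in\bbN$ there is a rotationally symmetric shrinker $\bbS^1\times\bbS^{d-1}\to\bbR^{d+1}$ whose profile curve is strictly locally convex with tangent turning index $m$, and which satisfies
\[
C^{-1}\sqrt m\le\bar H\le C\sqrt m,\qquad |H-\bar H|\le C,\qquad C=C(d).
\]
In particular $H>0$, and $H/\bar H\to1$ uniformly as $m\to\infty$.
\end{main}

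The answer to the second question is negative.

\begin{main}[type-I singularities that are not self-similar]\label{C}\leavevmode
\begin{enumerate}
\item For $d=1$ there is a breather consisting of three strictly locally convex closed curves.
\item For every $d\ge2$ there is an evolution by \eqref{VP} of three immersed copies of $\bbS^1\times\bbS^{d-1}$ that collapses onto a round $(d-1)$-sphere with a type-I singularity. Up to a rigid motion and a parabolic rescaling, every blow-up at a point of this sphere is the product of the breather with $\bbR^{d-1}$. None of them is homothetic.
\end{enumerate}
\end{main}

\begin{coro}[no monotonicity formula]
There is no real-valued functional $\mathcal E(\gamma,s)$ of closed, possibly disconnected, oriented immersed curves $\gamma$ and scales $s>0$ such that $\mathcal E(\vartheta\gamma,\vartheta^2s)=\mathcal E(\gamma,s)$ for all $\vartheta>0$, and such that $t\mapsto\mathcal E(X(\cdot,t),T-t)$ is non-increasing along every evolution and constant only along homothetic ones.
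\end{coro}

Indeed, along a breather such a quantity would be monotone and periodic in $\log(T-t)$.

\begin{rem}[what is not proved]
The examples in Main Result \ref{C} are disconnected, and we do not decide whether connected ones exist. Main Results \ref{A} and \ref{B} are existence statements and not a classification.
\end{rem}

For Main Result \ref{A} we join many concentric spheres of alternating orientation by catenoidal necks, with estimates that do not depend on the number of spheres. We then use $\lambda$ to make the volume vanish (Section \ref{secA}). The gluing technique goes back to \cite{Kap90}. Our construction is closest to the doublings of \cite{BP06}, where a small mean curvature separates the sheets, and of \cite{KM23}. Immersed shrinking spheres for ordinary mean curvature flow were found in \cite{DK17}. For Main Result \ref{B} we use the guiding-center approximation for charged particles \cite{Nor63} (Section \ref{secB}). For Main Result \ref{C} we show that $\bar H$ couples two oppositely oriented curves in the manner of a predator and its prey (Sections \ref{secC} and \ref{secD}). The coefficients of this interaction come from the period map of $\lambda$-curves studied in \cite{Cha17,Cer25}.

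\section{Preliminaries}

\subsection{$\lambda$-surfaces}
An immersion $x$ is called a \emph{$\lambda$-surface} if
\begin{equation}\label{lam}
H=\inner x\nu+\lambda .
\end{equation}

\begin{lemma}[characterization of shrinkers]\label{char}
A closed immersion is a shrinker if and only if it is a $\lambda$-surface for some $\lambda\in\bbR$ and has zero volume. In this case $\lambda=\bar H$.
\end{lemma}
\begin{proof}
The family $\sqrt{1-2t}\,x$ solves \eqref{VP} exactly when \eqref{lam} holds with $\lambda=\bar H$. Integrating \eqref{lam} gives $(\bar H-\lambda)\mu(M^d)=(d+1)\vol[x]$.
\end{proof}

\begin{nota}[round $\lambda$-surfaces]
We denote the positive solution of $d/\varrho-\varrho=\lambda$ by
\[
\varrho(\lambda)=\sqrt{d+\lambda^2/4}-\lambda/2 .
\]
For $\sigma=\pm1$, the centered sphere of radius $\varrho(\sigma\lambda)$ with normal $\sigma x/|x|$ is a $\lambda$-surface. Note that $\varrho'<0$ and $\varrho(-\lambda)-\varrho(\lambda)=\lambda$.
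\end{nota}

\subsection{The catenoid}
Let $d\ge2$. The catenoid of waist $a>0$ is the minimal hypersurface
\[
\{(y,z)\in\bbR^d\times\bbR:\ |y|\ge a,\ |z|=a\,c(|y|/a)\},\qquad c(\rho)=\int_1^\rho\frac{dt}{\sqrt{t^{2d-2}-1}} .
\]
As $\rho\to\infty$ we have $c(\rho)=c(\infty)+O(\rho^{2-d})$ if $d\ge3$, and $c(\rho)=\log(2\rho)+O(\rho^{-2})$ if $d=2$. Both expansions may be differentiated.

We use coordinates $(s,\omega)\in\bbR\times\bbS^{d-1}$ in which $y=\rho\omega$ and $\rho=a\cosh^{1/(d-1)}((d-1)s)$. The metric is then $\rho^2(ds^2+d\omega^2)$. With $\sft=\tanh((d-1)s)$, the Jacobi operator becomes
\[
\cJ:=\rho^2(\Delta+|A|^2)=\partial_s^2+(d-2)\,\sft\,\partial_s+d(d-1)(1-\sft^2)+\Delta_\omega .
\]
We write $\cJ_\pm$ for the limits of $\cJ$ as $s\to\pm\infty$.

\begin{lemma}[Jacobi fields]\label{jac}\leavevmode
\begin{enumerate}
\item The solutions of $\cJ\zeta=0$ that depend only on $s$ are spanned by an odd function $\zeta_1$ and an even function $\zeta_2$. They satisfy $\max_{|s|\le s_1}|\zeta_i|\le C|\zeta_i(s_1)|$ for all large $s_1$.
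\item If $u=u(s)$ solves $\cJ u=f$ with $u(0)=u'(0)=0$, then $|u(s)|\le C\int_0^s(s-s')|f(s')|\,ds'$ for $s\ge0$, and symmetrically for $s\le0$.
\item Let $u$ be a bounded solution of $\cJ u=0$ or $\cJ_\pm u=0$ on $\bbR\times\bbS^{d-1}$. If each $u(s,\cdot)$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, then $u=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Vertical translation and dilation give $\zeta_1=\sft$ and $\zeta_2=(a/\rho)^{d-2}-|\sft|\,c(\rho/a)$. The latter tends to $-c(\infty)$ if $d\ge3$, and equals $1-s\tanh s$ if $d=2$.

(ii) Let $\cJ K=0$ with $K(s')=0$ and $K'(s')=1$ at some $s'\ge0$. The first-order coefficient is non-negative for $s\geq0$, so $|K'(s)|\le1+d(d-1)\int_{s'}^s(1-\sft^2)|K|$. Since $\int_0^\infty s(1-\sft^2)\,ds<\infty$, Gronwall's lemma bounds $|K'|$ independently of $s'$. Thus $|K(s)|\le C(s-s')$, and Duhamel's formula gives the claim.

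(iii) Consider the component of $u$ along a harmonic of degree $l\ge2$. For $\cJ_\pm$ it is a combination of two non-constant real exponentials, so it vanishes. For $\cJ$, being bounded, it decays like $e^{-(l+d-2)|s|}$ at both ends. The equation in degree one has the positive solution $1/\cosh((d-1)s)$. The quotient by this solution tends to zero at both ends and solves an equation with zero-order coefficient $d-1-l(l+d-2)<0$. It vanishes by the maximum principle.
\end{proof}

\subsection{$\lambda$-curves of small amplitude}
Let $d=1$ and $\lambda\in\bbR$. In terms of the normal angle $\theta$, the curvature $\kappa>0$ of a $\lambda$-curve satisfies
\begin{equation}\label{ode}
\kappa_{\theta\theta}=-V'(\kappa),\qquad V(\kappa)=\tfrac12\kappa^2-\lambda\kappa-\log\kappa .
\end{equation}
The minimum of $V$ lies at $1/\varrho$, where $\varrho=\varrho(\lambda)$. The even solutions close to this constant have the form $K(\Omega\theta)$ with $K$ even and $2\pi$-periodic. They are parametrized analytically by $\lambda$ and by the coefficient $\xi$ of $\cos$ in the Fourier series of $K$. Replacing $\xi$ by $-\xi$ shifts $K$ by half a period. So the frequency $\Omega$ and the mean value $\ell$ of $1/K$ are analytic functions of $(\xi^2,\lambda)$.

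\begin{lemma}[frequency and length]\label{freq}
We have
\[
\Omega(\xi^2,\lambda)=\sqrt{1+\varrho^2}+\frac{\varrho^4(9-\varrho^2)}{24(1+\varrho^2)^{3/2}}\,\xi^2+O(\xi^4),\qquad
\ell(\xi^2,\lambda)=\varrho+\frac{\varrho^3}{2(1+\varrho^2)}\,\xi^2+O(\xi^4).
\]
If $\varrho=3$, then $\Omega(\cdot,\lambda)$ is not constant.
\end{lemma}
\begin{proof}
At the minimum, $V''=1+\varrho^2$, $V'''=-2\varrho^3$ and $V''''=6\varrho^4$. The coefficient of $\xi^2$ in the frequency of an anharmonic oscillator is $(3V''V''''-5V'''^2)/(48\,V''^{3/2})$, see \cite[\S28]{LL76}.

Averaging \eqref{ode} shows that $\ell$ is the mean of $K-\lambda$. Averaging the Taylor expansion of $V'(K)$ shows that the mean of $K$ is $1/\varrho-V'''\xi^2/(4V'')+O(\xi^4)$. This gives the second expansion.

If $\Omega(\cdot,\lambda)$ were constant, then by analyticity all solutions would have the same frequency $\Omega$. By Abel's inversion formula \cite[\S12]{LL76}, the interval $\{V\le E\}$ would have length $2\sqrt{2(E-\min V)}/\Omega$. This length is asymptotic to $\sqrt{2E}$ as $E\to\infty$, which forces $\Omega=2$. But $\Omega(0,\lambda)=\sqrt{10}$ if $\varrho=3$.
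\end{proof}

\section{Main results}

\subsection{Stacks of spheres}\label{secA}
Fix $d\ge2$ and $g\ge0$, and let $\lambda>0$ be small. Put $R=\sqrt d$ and $S=\partial B_R$. We describe points near $S$ as $(1+z/R)y$ with $y\in S$. The round $\lambda$-surface of sign $\sigma$ lies at height $z_\sigma=\varrho(\sigma\lambda)-R$, and $z_--z_+=\lambda$.

\begin{nota}[the graph of sheets and necks]
For $j\in\bbN$ take vertices $v_i$ with $|i|\le2j+1$. Give $v_i$ the sign $\sigma=+1$ if $i$ is odd and $\sigma=-1$ if $i$ is even. Join $v_i$ to $v_{i+1}$ by an edge $e$ with \emph{position} $p_e=(-1)^iR\,\mathrm e_{d+1}$.

Put $k=\max\{g+1,2\}$. If $g\ge1$, add a vertex $v_*$ of sign $+1$ and join it to $v_0$ by $k$ edges. Their positions form the regular $k$-gon in $S\cap\operatorname{span}\{\mathrm e_1,\mathrm e_2\}$ through $R\,\mathrm e_1$.

Let $\mathsf G$ be the finite group generated by the rotation through $2\pi/k$ in the $(x_1,x_2)$-plane and the reflections $x_i\mapsto-x_i$ for $2\le i\le d+1$. It acts on the graph, preserving signs and compatibly with positions. The last reflection exchanges $v_i$ and $v_{-i}$, and the other generators fix all vertices.
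\end{nota}

We use four properties of this graph.
\begin{itemize}
\item It is connected, it has first Betti number $g$, and each edge joins vertices of opposite signs.
\item Each vertex meets at most $k+2$ edges, and these have distinct positions.
\item The stabilizer of an edge $e$ fixes its endpoints and fixes no non-zero vector of $T_{p_e}S$.
\item The numbers $K_\pm$ of vertices of sign $\pm1$ satisfy $K_-=2j+1$ and $K_+-K_-\in\{1,2\}$.
\end{itemize}
Throughout this subsection, constants and $o(\cdot)$-terms are uniform in $j$.

Each vertex $v$ of sign $\sigma$ will be the graph $z=F_v(y)$ over $S$, oriented by $\sigma$. Each edge $e$ will be a catenoid of waist $a_e$ centered at height $z_e$. Near $p_e$ we use geodesic normal coordinates $y\in\bbR^d$ on $S$ and write $\rho=|y|$. They are used for $\rho\le r_0$, where $r_0=r_0(d,g)$ is small. The half of the catenoid that leads to a sheet of sign $\sigma$ is the graph of
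\[
C_{e,\sigma}=z_e-\sigma a_e\,c(\rho/a_e).
\]

If $d\ge3$, we put
\[
F_v=z_\sigma,\qquad a_e=a:=\frac{\lambda}{2c(\infty)},\qquad z_e=\frac{z_++z_-}2 .
\]

If $d=2$, we define the small number $a$ by $2a\log(1/a)=\lambda$. The eigenvalues of $-\Delta_S$ are $0,1,2+2/d,\dots$, so $\Delta_S+2$ is invertible in every dimension. Let $G_p$ be its Green's function, normalized by $G_p=\log\rho+\gamma+O(\rho)$ near $p$. We put
\[
F_v=z_\sigma-\sigma\sum_{e\ni v}a_eG_{p_e}.
\]
The constant terms of $F_v$ and $C_{e,\sigma}$ at $p_e$ can be matched for both endpoints of $e$, by a choice of $z_e$, exactly when
\[
2a_e\bigl(\log(2/a_e)-\gamma\bigr)-\sum_{v\in e}\ \sum_{e'\ni v,\ e'\ne e}a_{e'}G_{p_{e'}}(p_e)=\lambda .
\]
After division by $\lambda$, this system has the form $a_e/a=1+O(1/|\log a|)$. The right-hand side is a contraction in the maximum norm on $\{\frac12\le a_e/a\le2\}$. So there is a unique solution in this set. It is $\mathsf G$-invariant and continuous in $\lambda$, and $|z_e|\le C\lambda$.

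In both cases the expansions of $c$ give
\begin{equation}\label{match}
\rho^i\,|\nabla^i(F_v-C_{e,\sigma})|\le C_i\,a\,(\rho+a/\rho)\qquad\text{for }a^{2/3}\le\rho\le r_0,\quad i\geq0 .
\end{equation}

\begin{defi}[approximate solution and weighted norms]
The immersion $x_\lambda$ consists of the catenoids for $\rho\le a^{2/3}$ and of the graphs of the $F_v$ outside the discs $\rho\le2a^{2/3}$. In between, we interpolate from $C_{e,\sigma}$ to $F_v$ by a fixed cut-off function of $\rho/a^{2/3}$.

We extend $\rho$ smoothly and invariantly by values comparable to $1$ outside the regions $\rho\le r_0$. After division by $\rho(p)$, the immersion has uniformly bounded geometry near any point $p$. We let $\|u\|_2$ be the supremum of the $C^{2,1/2}$-norms of $u$ on these rescaled neighborhoods, and $\|f\|_0$ the supremum of the $C^{0,1/2}$-norms of $\rho^2f$.
\end{defi}

The normals of the sheets extend over the necks, because each neck joins opposite signs. The domain of $x_\lambda$ is therefore the orientable connected sum of spheres along the graph, which is $M^d$. The immersion and its normal are $\mathsf G$-equivariant.

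Let $\cF(u)$ be the function $H-\inner x\nu-\lambda$ computed for the immersion $x_\lambda+u\nu$. Then
\[
\cF(u)=\cF(0)-\cL u+\mathcal Q(u),\qquad\cL u=\Delta u-\inner x{\nabla u}+(|A|^2+1)u .
\]
In the rescaled neighborhoods, $\rho\,\cF(u)$ is a smooth function of the $2$-jet of $u/\rho$, with uniform bounds. Since $\rho\ge a/2$, this gives
\begin{equation}\label{quad}
\|\mathcal Q(u)-\mathcal Q(\tilde u)\|_0\le Ca^{-1}\bigl(\|u\|_2+\|\tilde u\|_2\bigr)\|u-\tilde u\|_2
\end{equation}
whenever $\|u\|_2$ and $\|\tilde u\|_2$ are small compared to $a$.

\begin{lemma}[size of the error]\label{err}
We have $\|\cF(0)\|_0\le Ca^{4/3}$.
\end{lemma}
\begin{proof}
We give the pointwise bounds. The same computations bound the rescaled derivatives.

In the coordinates $(y,z)$, the Euclidean metric differs from the flat coordinate metric by $O(|z|+\rho^2)$ and has bounded derivatives. On $x_\lambda$ we have $|z|\le C\lambda$. For $\rho\le2a^{2/3}$, the second fundamental form in the flat metric is $O(a\rho^{-2})$. By \eqref{match}, the mean curvature in the flat metric is $O(a^{4/3}\rho^{-2})$. Hence in this region
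\[
\rho^2|\cF(0)|\le C\bigl(a^{4/3}+(\lambda+\rho^2)a+\rho^2\bigr)\le Ca^{4/3}.
\]

Elsewhere $\cF(0)=0$ if $d\ge3$. For $d=2$ we use that the outward oriented graph of a function $F$ has
\[
H-\inner x\nu=-(\Delta_S+2)F+O\bigl(F^2+|\nabla F|^2+(|F|+|\nabla F|^2)|\nabla^2F|\bigr).
\]
We have $-\sigma(\Delta_S+2)F_v=\lambda+O(\lambda^2)$, $|F_v|\le C\lambda$ and $|\nabla^iF_v|\le C_ia\rho^{-i}$ for $i\geq1$. So $\rho^2|\cF(0)|\le C(\lambda^2+a^3\rho^{-2})\le Ca^{4/3}$.
\end{proof}

\begin{satz}[linear estimate]\label{lin}
For all small $\lambda$ and all $j$, the operator $\cL$ is invertible on $\mathsf G$-invariant functions, and
\[
\|u\|_2\le a^{-1/12}\,\|\cL u\|_0 .
\]
\end{satz}
\begin{proof}
The operator is self-adjoint for the weight $e^{-|x|^2/2}$ and commutes with $\mathsf G$. So it suffices to prove the estimate. Suppose that it fails along a sequence $\lambda\to0$, with arbitrary $j$. Then there are invariant functions with $\|u\|_2=1$ and $\|\cL u\|_0\le a^{1/12}$. By Schauder estimates, $\sup|u|$ stays away from zero.

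\emph{Step 1: the sheets.} Choose any sheet for each member of the sequence. A subsequence of $u$ converges, away from finitely many points of $S$, to a bounded solution of $(\Delta_S+2)u=0$. The singularities are removable because $d\ge2$, so the limit is zero. Hence $\sup_{\rho\ge r}|u|\to0$ for every $r>0$.

\emph{Step 2: the spherical means on the necks.} Choose any neck for each member of the sequence. Identify its part $\rho\le r_0$ with a piece of the exact catenoid by keeping $y$ fixed. By \eqref{match} and the comparison of metrics in the previous proof,
\[
|\rho^2\cL u-\cJ u|\le C(\rho+a^{2/3})\|u\|_2,\qquad\text{and so}\qquad|\cJ u|\le C(\rho+a^{1/12}).
\]
The mean $\bar u(s)$ of $u(s,\cdot)$ satisfies the last inequality as well. Here $\rho$ is comparable to $ae^{|s|}$, and $|s|\le C|\log a|$. Lemma \ref{jac}(ii) therefore gives constants $\alpha_1,\alpha_2$ with
\[
|\bar u-\alpha_1\zeta_1-\alpha_2\zeta_2|\le C\bigl(\rho+a^{1/12}\log^2a\bigr).
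\]
Fix a small $r>0$ and let $\pm s_1$ be the two values of $s$ at which $\rho=r$. Step 1 gives $\bar u(\pm s_1)\to0$. By parity, $|\alpha_i\zeta_i(s_1)|\le Cr+o(1)$ for $i=1,2$. Lemma \ref{jac}(i) then gives $|\bar u|\le Cr+o(1)$ for $\rho\le r$. Since $r$ is arbitrary, $\sup|\bar u|\to0$.

\emph{Step 3: conclusion.} Take points where $|u|$ is maximal. By Step 1 they lie on necks and satisfy $\rho\to0$. If their $s$-coordinates are unbounded, translate them to $s=0$. A subsequence of $u$ converges to a bounded non-zero solution of $\cJ u=0$ or $\cJ_\pm u=0$ on $\bbR\times\bbS^{d-1}$. Its spherical means vanish by Step 2. Its components of degree one vanish because the stabilizer of the neck fixes no non-zero vector. This contradicts Lemma \ref{jac}(iii).
\end{proof}

\begin{coro}[stacked $\lambda$-surfaces]\label{stack}
There is $\lambda_*=\lambda_*(d,g)>0$ such that, for every $j$, there is a continuous family of $\lambda$-surfaces $\tilde x_\lambda:M^d\to\bbR^{d+1}$, $0<\lambda<\lambda_*$, with
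\[
\vol[\tilde x_\lambda]=K_+|B_{\varrho(\lambda)}|-K_-|B_{\varrho(-\lambda)}|+o(j\lambda)\qquad\text{as }\lambda\to0 .
\]
\end{coro}
\begin{proof}
By \eqref{quad}, Lemma \ref{err} and Proposition \ref{lin}, the map $u\mapsto\cL^{-1}(\cF(0)+\mathcal Q(u))$ is a contraction on the set of invariant functions with $\|u\|_2\le a^{6/5}$. Its fixed point is smooth and satisfies $\|u\|_2\le Ca^{5/4}$. Put $\tilde x_\lambda=x_\lambda+u\nu$. The immersions $x_\lambda$ can be parametrized so as to depend continuously on $\lambda$ in $C^\infty$. The fixed point is unique and non-degenerate, so it is continuous in $\lambda$ by the implicit function theorem.

Passing from $x_\lambda$ to $\tilde x_\lambda$ changes the volume by $O(ja^{5/4})$. Each region $\rho\le2a^{2/3}$ has area $O(a^{4/3})$. The graph of $F_v$ contributes $\sigma(d+1)^{-1}R^{-d}\int(R+F_v)^{d+1}$, integrated over its domain in $S$. Finally, $\int_S|F_v-z_\sigma|$ vanishes if $d\ge3$, and it is $O(a)=o(\lambda)$ if $d=2$.
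\end{proof}

\begin{proof}[Proof of Main Result \ref{A}]
Put $\lambda_j=(K_+-K_-)R/((d+1)K_-)$, which is comparable to $1/j$. We have $\varrho(\pm\lambda)=R\mp\lambda/2+O(\lambda^2)$. For $\lambda\in[\lambda_j/2,2\lambda_j]$, Corollary \ref{stack} thus gives
\[
\vol[\tilde x_\lambda]=(K_+-K_-)\,|B_R|\,\bigl(1-\lambda/\lambda_j+o(1)\bigr)\qquad\text{as }j\to\infty .
\]
So for large $j$ the volume vanishes at some $\lambda$ in this interval, and Lemma \ref{char} applies. Similar shrinkers have the same value of $|\bar H|$, so infinitely many of these are non-similar.
\end{proof}

\subsection{Looping profile curves}\label{secB}
Let $d\ge2$, and let $\gamma=(z,r)$ be a curve in the half-plane $r>0$ with unit tangent $\mathsf T=(\cos\theta,\sin\theta)$ and normal $\nu=(\sin\theta,-\cos\theta)$. Rotating it about the $z$-axis gives a $\lambda$-surface exactly when
\begin{equation}\label{prof}
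\theta_s=\lambda+\inner{\nabla U(\gamma)}\nu,\qquad U=\tfrac12(z^2+r^2)-(d-1)\log r ,
\end{equation}
where $s$ is arc length. If $\gamma$ is closed, the volume is a positive multiple of $-\oint r^d\,dz$.

The function $U$ is strictly convex, proper and even in $z$. For $E>\min U$, let $(z_E,r_E)(\tau)$ be the solution of
\begin{equation}\label{drift}
\dot z=U_r,\qquad\dot r=-U_z
\end{equation}
that starts at the highest point of $\{U=E\}$. It runs clockwise around this level set with some period $\mathcal T(E)$, and it returns to $z=0$ for the first time at $\mathcal T(E)/2$.

Put $\varepsilon=1/\lambda$. For large $\lambda$ we have $\theta_s>0$ on any given compact set, so $\theta$ can serve as parameter. Let $\gamma$ be the solution of \eqref{prof} whose \emph{guiding center} $c=\gamma-\varepsilon\nu$ equals $(z_E,r_E)(0)$ at $\theta=0$.

\begin{lemma}[averaging]\label{avg}
As $\varepsilon\to0$, uniformly for $E$ in compact sets and for bounded $\tau=\varepsilon^2\theta/2\geq0$, we have $c(\theta)\to(z_E,r_E)(\tau)$ and
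\[
-\int_0^\theta r^dz_\theta\,d\theta'\longrightarrow I(E,\tau):=\int_0^\tau\bigl(d\,r^{d-1}-r^dU_r\bigr)(z_E,r_E)\,d\tau' .
\]
\end{lemma}
\begin{proof}
We have $\nu_\theta=\mathsf T$ and $\gamma_\theta=\varepsilon\mathsf T-\varepsilon^2\inner{\nabla U(c)}\nu\mathsf T+O(\varepsilon^3)$. Hence
\[
c_\theta=-\varepsilon^2\inner{\nabla U(c)}\nu\,\mathsf T+O(\varepsilon^3).
\]
The mean over $\theta$ of $-\inner{\nabla U}\nu\mathsf T$ is $\frac12(U_r,-U_z)$. The first claim follows from the periodic averaging theorem \cite[\S2.8]{SVM07}, by which solutions are uniformly close to those of the averaged equation for $\theta=O(\varepsilon^{-2})$.

Write $c=(c_z,c_r)$, so that $r=c_r-\varepsilon\cos\theta$. Then
\[
-r^dz_\theta=-\varepsilon c_r^d\cos\theta+\varepsilon^2\bigl(d\,c_r^{d-1}\cos^2\theta+c_r^d\inner{\nabla U(c)}\nu\cos\theta\bigr)+O(\varepsilon^3).
\]
Since $c_\theta=O(\varepsilon^2)$, integration by parts shows that the first term contributes $O(\varepsilon)$. The bracket has mean $\frac12(d\,c_r^{d-1}-c_r^dU_r)$, and the averaging theorem gives the second claim.
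\end{proof}

\begin{lemma}[the volume changes sign]\label{sign}
There are $E_1<E_2$ with $I(E_1,\mathcal T(E_1)/2)>0>I(E_2,\mathcal T(E_2)/2)$.
\end{lemma}
\begin{proof}
Let $\mathcal A(E)=\iint_{U<E}r^{d-1}\,dz\,dr$. Over one period of \eqref{drift}, the coarea formula gives $\oint r^{d-1}d\tau=\mathcal A'(E)$. Green's theorem gives $\oint r^dU_r\,d\tau=\oint r^ddz=d\cdot\mathcal A(E)$. By symmetry,
\[
I(E,\mathcal T(E)/2)=\tfrac d2\bigl(\mathcal A'(E)-\mathcal A(E)\bigr).
\]
Since $\log\mathcal A\to-\infty$ as $E\to\min U$, we have $\mathcal A'>\mathcal A$ at some $E_1$. Since $\mathcal A$ grows only polynomially, we have $\mathcal A'<\mathcal A$ at some $E_2>E_1$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{B}]
Choose $\eta\in(0,1)$ so small that $I(E_i,\varsigma\mathcal T(E_i)/2)$ keeps its sign for $|\varsigma-1|\le\eta$ and $i=1,2$. For $m\in\bbN$ and $(E,\varsigma)\in[E_1,E_2]\times[1-\eta,1+\eta]$, define $\varepsilon$ by $\varepsilon^2m\pi=\varsigma\mathcal T(E)$. Consider the continuous map
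\[
(E,\varsigma)\longmapsto\Bigl(-\int_0^{m\pi}r^dz_\theta\,d\theta,\ \ z(m\pi)\Bigr).
\]
By Lemma \ref{avg} it converges uniformly to $\bigl(I(E,\varsigma\mathcal T/2),\,z_E(\varsigma\mathcal T/2)\bigr)$ as $m\to\infty$. The first component of the limit has opposite strict signs on the sides $E=E_1$ and $E=E_2$. The second has opposite strict signs on the sides $\varsigma=1\pm\eta$. By the Poincar\'e--Miranda theorem, the map has a zero for every large $m$.

The corresponding arc meets the $r$-axis orthogonally at $\theta=0$ and at $\theta=m\pi$. Equation \eqref{prof} is invariant under the reflection $z\mapsto-z$ combined with reversal of the parameter. So the arc and its mirror image form a smooth closed solution of tangent turning index $m$, and $\oint r^ddz=0$. By Lemma \ref{char} we obtain a shrinker with $\bar H=1/\varepsilon$, which is comparable to $\sqrt m$. The curves stay in a fixed compact set, so $|H-\bar H|=|\inner x\nu|\le C$.
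\end{proof}

\subsection{Breathers}\label{secC}
Let $d=1$. Consider strictly locally convex closed curves $\gamma_c$ with support functions $h_c(\theta)$, curvatures $\kappa_c=(h_c+\partial_\theta^2h_c)^{-1}>0$ and total turning angles $N_c$. We let $\nu$ be $\sigma_c$ times the outer normal of $\gamma_c$, and we denote mean values in $\theta$ by $\langle\cdot\rangle$. With $t=\frac12(1-e^{-2\tau})$, the curves $e^{-\tau}\gamma_c(\tau)$ solve \eqref{VP} exactly when
\begin{equation}\label{resc}
\partial_\tau h_c=h_c-\kappa_c+\sigma_c\lambda,\qquad\lambda=\frac{\sum_c\sigma_cN_c}{\sum_cN_c\langle1/\kappa_c\rangle}.
\end{equation}

We take three curves with signs $(\sigma_1,\sigma_2,\sigma_3)=(+1,-1,-1)$, and we introduce parameters $P=(r,f,\omega_1,\omega_2)$. The third curve is a multiply covered circle. For $c=1,2$, the curvature $\kappa_c$ is an even $2\pi$-periodic function of $\phi=\omega_c\theta$. The turning angles are in the ratio $N_1:N_2:N_3=r^4:f:(1-f)$. Applying $1+\partial_\theta^2$ to \eqref{resc} gives
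\begin{equation}\label{sys}
\begin{gathered}
\partial_\tau\kappa_c=\kappa_c^2\bigl(\omega_c^2\,\partial_\phi^2\kappa_c+\kappa_c-\sigma_c\lambda\bigr)-\kappa_c\qquad(c=1,2,3),\\
\lambda=\frac{r^4-1}{r^4\langle1/\kappa_1\rangle+f\langle1/\kappa_2\rangle+(1-f)/\kappa_3},
\end{gathered}
\end{equation}
where the second-order term is absent for $c=3$. This system makes sense for all real $P$ near
\[
P_0=\bigl(3,\ 0,\ \sqrt{10}/3,\ \sqrt{10}\bigr).
\]
It has the constant equilibrium $(\kappa_1,\kappa_2,\kappa_3)=(r,1/r,1/r)$, at which $\lambda=\lambda_0(r):=r-1/r$.

\begin{lemma}[closing the curves]\label{close}
Let $P$ be rational with $0<f<1$ and $\omega_1,\omega_2>1$. Then every positive $\tau$-periodic solution of \eqref{sys} comes from a $\tau$-periodic solution of \eqref{resc} by closed curves.
\end{lemma}
\begin{proof}
Since $\omega_c>1$, the operator $1+\omega_c^2\partial_\phi^2$ is invertible on $2\pi$-periodic functions. So $\kappa_c$ determines a unique $2\pi$-periodic function $h_c$ of $\phi$, which solves \eqref{resc}. Its period in $\theta$ is a rational multiple of $2\pi$. We can therefore choose $N_c\in2\pi\bbN$ in the required ratio and divisible by these periods.
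\end{proof}

Let $\xi_c$ be the coefficient of $\cos\phi$ in $\kappa_c$, and put $u=\xi_1^2$ and $v=\xi_2^2$. With $\ell$ as in Lemma \ref{freq}, we define $\Lambda=\Lambda(u,v,r,f)$ near $\lambda_0(r)$ by
\begin{equation}\label{Lam}
\Lambda\,\bigl[r^4\ell(u,\Lambda)+f\,\ell(v,-\Lambda)+(1-f)\,\ell(0,-\Lambda)\bigr]=r^4-1 .
\end{equation}
If $u=fv=0$, the left-hand side equals $r^4(1-\varrho(\Lambda)^2)+\varrho(-\Lambda)^2-1$. This has positive derivative in $\Lambda$, and the solution is $\lambda_0(r)$. Since $\ell$ has positive derivative in its first argument, the implicit function theorem gives constants $A_1,A_2>0$ with
\begin{equation}\label{Lamexp}
\Lambda=\lambda_0(r)-A_1u-A_2fv+o(u+|f|v)\qquad\text{as }(u,v,r,f)\to(0,0,3,0).
\end{equation}

\begin{satz}[reduction to two amplitudes]\label{red}
There is a $C^2$-map $G=(G_1,G_2)$ near $(\xi,P)=(0,P_0)$ such that every small solution of
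\[
\dot\xi_c=\xi_c\,G_c(\xi,P),\qquad c=1,2,
\]
gives the amplitudes of a smooth positive solution of \eqref{sys}, which is periodic if $\xi$ is. For $\xi_1,\xi_2>0$ and a fixed positive diagonal matrix $D$,
\begin{equation}\label{G}
G=(D+o(1))\begin{pmatrix}\Omega(u,\Lambda)-\omega_1\\ \Omega(v,-\Lambda)-\omega_2\end{pmatrix}\qquad\text{as }(\xi,P)\to(0,P_0).
\end{equation}
\end{satz}
\begin{proof}
The right-hand side of \eqref{sys} is a smooth map from an open subset of $(H^3_{\rm even})^2\times\bbR$ to $(H^1_{\rm even})^2\times\bbR$. We linearize at the constant equilibrium for $P=P_0$. The non-local term involves only mean values. So for $l\ge1$, the function $\cos l\phi$ in the component $c$ is an eigenvector with eigenvalue
\begin{equation}\label{eig}
\kappa_c^2\bigl(1+\kappa_c^{-2}-l^2\omega_c^2\bigr).
\end{equation}
This vanishes for $l=1$ and is negative for $l\ge2$.

Since $f=0$, the mean of $\kappa_2$ does not influence the other components, and it has eigenvalue $1+\kappa_2^2$. The radii $r_c=1/\kappa_c$ of the first and third circle satisfy $\dot r_c=r_c-1/r_c+\sigma_c\lambda$. The linearization of this pair has trace $2+r^2+r^{-2}-\lambda_0^2=4$. It has the eigenvalue $2$, because the area $r^4r_1^2-r_3^2$ grows like $e^{2\tau}$. Hence both of its eigenvalues equal $2$.

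The spectrum is thus real and discrete, and the center space is two-dimensional with coordinates $\xi_1,\xi_2$. The linearization is diagonal up to a finite block, so its resolvent at $iy$ is $O(1/|y|)$ for large real $y$. Under these hypotheses the center manifold theorem in Hilbert spaces applies, with parameters and symmetries \cite[Chapter 2]{HI11}. For $P$ near $P_0$ it provides a locally invariant graph over the center space. The graph is of class $C^3$ in $(\xi,P)$, contains all nearby equilibria and inherits the symmetries of the system. Solutions on it are smooth by parabolic regularity. Shifting $\phi$ by $\pi$ in the component $c$ changes the sign of $\xi_c$ only. So the reduced system has the stated form.

Now let $\xi_1,\xi_2>0$, and choose $\omega_1=\Omega(u,\Lambda)$ and $\omega_2=\Omega(v,-\Lambda)$. Take for $\kappa_1$ and $\kappa_2$ the solutions of \eqref{ode} with parameters $\Lambda$ and $-\Lambda$ and amplitudes $\xi_1$ and $\xi_2$. Take $\kappa_3=1/\varrho(-\Lambda)$. By \eqref{Lam}, this is an equilibrium of \eqref{sys}. Hence $G$ vanishes at these values of $\omega$. Integrating $\partial_\omega G$ along a segment gives \eqref{G} with $D=-\partial_\omega G(0,P_0)$. Finally, when only $\omega$ is varied, $G_c(0,P)$ is the eigenvalue \eqref{eig} for $l=1$. So $D=\operatorname{diag}(2\kappa_c^2\omega_c)$.
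\end{proof}

By \eqref{Lamexp}, either amplitude lowers $\Lambda$. This raises the first entry in \eqref{G} and lowers the second, which is the predator--prey mechanism. A Lotka--Volterra system has no limit cycles, however, and we need periodic orbits for an open set of parameters. This is why we work near $r=3$, where a term of higher order comes into play.

By Lemma \ref{freq}, at $r=3$ the first non-constant term of $v\mapsto\Omega(v,-\lambda_0(r))$ has some order $k\ge2$, while the coefficient of $v$ has a simple zero as a function of $r$. For small $\delta>0$ we substitute
\[
u=\delta^k\hat u,\quad v=\delta\hat v,\quad f=\delta^{k-1}\hat f,\quad r=3+\delta^{k-1}\hat r,\quad\omega_c=\Omega(0,\sigma_c\lambda_0(r))-\delta^k\hat\omega_c,
\]
and we use $\delta^k\tau$ as time. Both entries of the vector in \eqref{G} are then $O(\delta^k)$. The terms of orders $2,\dots,k-1$ in $v$ have coefficients $O(\delta^{k-1})$, so they are $o(\delta^k)$. We drop the hats on $u$ and $v$. By \eqref{Lamexp} and \eqref{G}, the reduced system converges as $\delta\to0$ to
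\begin{equation}\label{LV}
\dot u=u\,(\alpha_1+\beta u+pv),\qquad\dot v=v\,(\alpha_2-qu+\Phi(v)),\qquad\Phi(v)=bv+ev^k .
\end{equation}
The convergence is locally uniform in $u,v>0$ and in $(\hat r,\hat f,\hat\omega_1,\hat\omega_2)$.

The constants $\beta,q,e$ do not depend on these parameters, and $e\ne0$. We have $q>0$ because $\partial_\lambda\Omega(0,\lambda)<0$. We have $\beta>0$ for the same reason and because the coefficient of $\xi^2$ in $\Omega$ is positive at $\varrho=\frac13$. The map $(\hat r,\hat f,\hat\omega_1,\hat\omega_2)\mapsto(b,p,\alpha_1,\alpha_2)$ is a linear isomorphism, and $p$ is a positive multiple of $\hat f$.

\begin{lemma}[a robust cycle]\label{cycle}
There are $b,\alpha_1,\alpha_2\in\bbR$, $p>0$ and a compact annulus in $\{u,v>0\}$ with the following property. Every $C^1$ vector field that is uniformly close enough to \eqref{LV} on the annulus has a periodic orbit there, along which $u$ is not constant.
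\end{lemma}
\begin{proof}
Fix $p$ with $pq>\beta^2$. For $v_0>0$, choose $b$ such that $\Phi'(v_0)=-\beta$. Then choose $\alpha_1,\alpha_2$ such that $(v_0,v_0)$ is an equilibrium. The linearization there has trace zero and determinant $v_0^2(pq-\beta^2)>0$.

Following Bautin \cite{Bau54}, we multiply the vector field by $u^{B_1-1}v^{B_2-1}$. The divergence of the product is this factor times
\[
\mathcal D=B_1(\alpha_1+\beta u+pv)+B_2(\alpha_2-qu+\Phi(v))+\beta u+v\Phi'(v).
\]
Choose
\[
B_2=\frac{\beta\,\bigl(p+\beta-v_0\Phi''(v_0)\bigr)}{pq-\beta^2},\qquad B_1=\frac{qB_2}\beta-1 .
\]
Then $\mathcal D$ depends only on $v$, and
\[
\mathcal D(v_0)=\mathcal D'(v_0)=0,\qquad\mathcal D''(v_0)=(B_2+k)\,\Phi''(v_0).
\]
We take $v_0$ so small that $B_2>0$. Then $\mathcal D''(v_0)\ne0$. By Dulac's criterion, there is no closed orbit near the equilibrium.

Since the eigenvalues are imaginary, the return map $\Pi$ on a short ray from the equilibrium is well defined. It satisfies $\Pi(s_1)\ne s_1$ for some small $s_1>0$. Now change $b$ slightly, and adjust $\alpha_2$ so that the equilibrium stays in place. This preserves the sign of $\Pi(s_1)-s_1$ and lets us give the trace the opposite sign. Then $\Pi(s)-s$ has opposite signs at $s_1$ and at some $s_0\in(0,s_1)$.

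On a compact annulus around the orbit arcs starting from $[s_0,s_1]$, the angular velocity is bounded away from zero. Hence any uniformly close $C^1$ field has a continuous return map on $[s_0,s_1]$ with the same signs at the endpoints. This map has a fixed point. The corresponding orbit winds around $(v_0,v_0)$, so $u$ is not constant on it.
\end{proof}

\begin{proof}[Proof of Main Result \ref{C}(i)]
Fix a sufficiently small $\delta$. By Lemma \ref{cycle} and Proposition \ref{red}, there is a non-empty open set of parameters $P$, with $0<f<1$ and $\omega_c>1$, for which \eqref{sys} has a periodic solution with non-constant $|\xi_1|$. Choose a rational $P$ in this set and apply Lemma \ref{close}.

If $\tau_*$ is the period, the resulting evolution has $T=\frac12$ and is self-similar with factor $\vartheta=e^{-\tau_*}$. If it were homothetic, the rescaled curves $\gamma_1(\tau)$ would all be congruent. This is impossible, since $|\xi_1|$ is invariant under congruences.
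\end{proof}

\subsection{Collapsing rings}\label{secD}
It remains to carry the breather over to higher dimensions. We do so by rotating it about an axis that is far away compared to its size.

\begin{satz}[planar solutions as blow-ups]\label{ring}
Let $d\ge2$, and let $\gamma_c^*(\tau)$ be a smooth periodic solution of \eqref{resc}. Then there are closed curves $\gamma_c(\tau)$, $\tau\ge\tau_0$, with $\gamma_c-\gamma_c^*\to0$ smoothly as $\tau\to\infty$ and the following property. The hypersurfaces obtained by rotating $(0,1)+e^{-\tau}\gamma_c(\tau)$ about the $z$-axis solve \eqref{VP} with $t=\frac12(1-e^{-2\tau})$.
\end{satz}
\begin{proof}
Write \eqref{resc} as $\partial_\tau h=\mathcal P(h)$. Let $\psi=e^{-\tau}$, let $n_r$ be the $r$-component of the outer normal, and let $r=1+\psi\gamma_{c,r}$ be the distance to the axis. For the rotated hypersurfaces, \eqref{VP} reads
\[
\partial_\tau h_c=h_c-\tilde H_c+\sigma_c\,\frac{\sum_{c'}\sigma_{c'}\int\tilde H_{c'}\,r^{d-1}ds}{\sum_{c'}\int r^{d-1}ds},\qquad\tilde H_c=\kappa_c+\psi\,\frac{(d-1)n_r}r ,
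\]
where $ds$ is the arc-length element of $\gamma_{c'}$. The right-hand side equals $\mathcal P(h)+\psi\,\mathcal R(h,\psi)$, where $\mathcal R$ is smooth from $C^{2,1/2}\times\bbR$ to $C^{0,1/2}$ near $(h^*,0)$. So $w=h-h^*$ has to solve
\[
\partial_\tau w-D\mathcal P(h^*)w=\mathcal N(w,\tau),
\]
where $\mathcal N$ is the sum of a term that is at least quadratic in $w$ and of $e^{-\tau}\mathcal R$.

The operator on the left is parabolic, up to a bounded term of rank one, and it has smooth coefficients of period $\tau_*$. Its period map is therefore compact. Choose $\eta\in(0,1)$ such that no eigenvalue of the period map has modulus $e^{-\eta\tau_*}$. We integrate the finitely many modes of larger modulus backward from $\tau=\infty$, and the remaining part forward from $\tau_0\in\tau_*\bbN$. Together with Schauder estimates, this gives a right inverse in the parabolic H\"older spaces on $[\tau_0,\infty)$ with weight $e^{\eta\tau}$, see \cite[\S6.3]{Lun95}. By periodicity its norm does not depend on $\tau_0$.

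On the unit ball of the weighted space, $\mathcal N$ has norm and Lipschitz constant at most $C(e^{-\eta\tau_0}+e^{-(1-\eta)\tau_0})$. For large $\tau_0$, the contraction principle gives a solution $w=O(e^{-\eta\tau})$. Its higher derivatives decay by parabolic regularity.
\end{proof}

\begin{proof}[Proof of Main Result \ref{C}(ii)]
Apply Proposition \ref{ring} to the breather. The curvature of the resulting flow is comparable to $e^\tau=(1-2t)^{-1/2}$. So the flow collapses onto the sphere $\{z=0,\ r=1\}$ with a type-I singularity. Rescaling by $L$ about a point of this sphere shifts $\tau$ by $\log L$ and moves the axis to distance $L$. Along a subsequence, $\log L$ converges modulo $\tau_*$. Every blow-up is therefore the product of $\bbR^{d-1}$ with $e^{-\tau}\gamma^*(\tau+\tau_\infty)$ for some $\tau_\infty$. By part (i), it is not homothetic.
\end{proof}

\begin{rem}[shrinking curves, again]
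Proposition \ref{ring} also applies to stationary solutions of \eqref{resc}. Thus, for each curve in Theorem \ref{Cer} and each $d\geq2$, the product of that curve with $\bbR^{d-1}$ is a type-I blow-up of a connected closed evolution in $\bbR^{d+1}$.
\end{rem}

\end{document}
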